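\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bi}{{\bar i}}
\newcommand{\bj}{{\bar j}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\codim}{codim}
\allowdisplaybreaks

\begin{document}
\title{GDoF Region of the Two-hop Interference Channel with Arbitrary Channel Strengths under Finite Precision CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the entire Generalized Degrees of Freedom (GDoF) region of the $2\times2\times2$ interference channel, for arbitrary strengths of all eight links, when the channel state information at the transmitters (CSIT) has finite precision. Previous work settled the sum-GDoF of the symmetric network, which has a single strength parameter. The general region is a polytope, given by an explicit linear program of fixed size, and it does not depend on the fading distribution. For every choice of strengths, giving the sources perfect knowledge of the first hop leaves the region unchanged. The converse shows that any code induces an effective noise floor at each destination, and that these floors turn the second hop into nine bit pipes. In the matching scheme, each source sends a two-layer QAM symbol. The relays need not decode anything. They forward approximately linear functions of the source symbols, which are selected by linear algebra on approximate groups.
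\end{abstract}

\section{Introduction}
The $2\times2\times2$ network, with two sources, two relays and two destinations, is the smallest layered network in which both flows meet interference in more than one hop. Under perfect CSIT it has $2$ degrees of freedom (DoF) \cite{Gou}, and the $K\times K\times K$ network has $K$ DoF \cite{SA}. Approximate capacity regions are also known for two partially connected versions \cite{Mohajer}. The schemes of \cite{Gou,SA} cancel interference over the air and need very accurate channel knowledge. If the relays lack this knowledge, then the DoF collapse to $1$ \cite{VV,AIS}. What remains of the benefit of relaying then depends on differences among the link strengths, and is measured by the GDoF \cite{ETW}.

Converse bounds under finite precision CSIT come from the Aligned Images method of Davoodi and Jafar \cite{AIS,Sumset}. In a single hop, the method has handled asymmetric networks in several regimes \cite{SLS,Extremal}. Wang and Jafar \cite{WJ} were the first to apply it to multiple hops. They studied networks in which every direct link has strength $1$ and every cross link has strength $\alpha$. For two hops they found the sum-GDoF for all $\alpha$, showed that a combination of decode-and-forward and amplify-and-forward attains it, and observed that perfect CSIT in the first hop does not increase it. They also extended the sum-GDoF result to longer symmetric networks. They identified networks with widely differing link strengths as the ones where robust relaying should matter most, and left asymmetric networks open.

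This paper solves the two-hop problem in full. Theorem \ref{thm:main} gives the GDoF region for all values of the eight strengths, with no restriction to an interference regime. It also shows that first-hop CSIT is never useful.

Three ideas are involved. First, instead of choosing a sum-set inequality for each regime, we prove one inequality (Lemma \ref{lem:floor}) that finds a noise floor for each destination in each channel use. The destination effectively learns the parts of both relay signals that lie above its floor. The probability estimate behind this lemma is that of \cite{AIS}. The way it is summed follows Kaufman's proof of Marstrand's projection theorem \cite{Kaufman} and Falconer's capacity formula for projections \cite{Falconer}.

Second, once a common--private rate split in the sense of Han and Kobayashi \cite{HK} is fixed, a single first-hop signaling scheme minimizes every relevant uncertainty of the relays at the same time.

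Third, the relays face a distributed computation problem, as in the work of K\"orner and Marton \cite{KM} and in compute-and-forward \cite{NG}. Its linear form involves four subspaces \cite{GP}, a structure that has also appeared recently in distributed linear computation \cite{Sun}. We solve the instance that arises here directly, without the classification in \cite{GP}. Since a relay observes a linear combination with arbitrary complex coefficients, approximate groups \cite{TV} take the place of subspaces.

Section \ref{sec:model} describes the model and Section \ref{sec:res} states the results. The converse is proved in Section \ref{sec:conv} and achievability in Section \ref{sec:ach}. Section \ref{sec:conc} concludes.

\textit{Notation:} The index $i\in\{1,2\}$ refers to sources and destinations, and $j\in\{1,2\}$ to relays. We write $\bi=3-i$, $\bj=3-j$ and $(x)^+=\max(x,0)$. Logarithms are to base $2$. For a set $K$, the sum of $m$ copies of $K$ is $mK$.

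\section{System Model: The $2\times2\times2$ Interference Channel}\label{sec:model}
Source $i$ has a message $W_i$ for Destination $i$. The messages are independent and uniform. In channel use $n\in\{1,\dots,N\}$, Relay $j$ and Destination $i$ receive
\begin{align}
Y_{j[1]}(n)&=\sum_{i=1}^2\sqrt{P^{\alpha_{ji}}}\,G_{ji[1]}(n)X_{i[1]}(n)+Z_{j[1]}(n),\\
Y_{i[2]}(n)&=\sum_{j=1}^2\sqrt{P^{\beta_{ij}}}\,G_{ij[2]}(n)X_{j[2]}(n)+Z_{i[2]}(n).
\end{align}
The strengths $\alpha_{ji},\beta_{ij}\ge0$ are arbitrary and known to all nodes. All symbols are complex. The noise is i.i.d.\ circularly symmetric Gaussian with unit variance, and each input has average power at most $1$.

We use the channel knowledge model of \cite{WJ}. Let $\G_{[1]}$ and $\G_{[2]}$ collect the coefficients of the two hops. These two collections, the messages and the noise are independent. There are constants $\Delta$ and $f_{\max}$ such that every coefficient has magnitude in $[1/\Delta,\Delta]$, and any $m$ coefficients have a joint density of at most $f_{\max}^m$ given all the others. The sources know no coefficients, the relays know $\G_{[1]}$, and the destinations know both $\G_{[1]}$ and $\G_{[2]}$. The block sent by a relay may be any function of its received block and $\G_{[1]}$.

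The GDoF region $\mathcal{D}^{f.p.}$ is the closure of the set of pairs $(d_1,d_2)$ for which there are achievable rates with $R_i(P)/\log P\to d_i$ as $P\to\infty$. The region $\mathcal{D}^{mix}$ is defined in the same way when the sources are also given $\G_{[1]}$.

\section{Results}\label{sec:res}
\subsection{GDoF Region under Finite Precision CSIT}
We describe each hop separately and then state the conditions that connect them.

\subsubsection{The First Hop}
Let $m_i=\min_j\alpha_{ji}$ and $\bar\alpha=\max_{i,j}\alpha_{ji}$. Source $i$ places $\sigma_i$ of its $d_i$ GDoF in the top $m_i$ power levels, which both relays hear.

\begin{definition}\label{def:first}
For $0\le\sigma_i\le\min(m_i,d_i)$ and $p=(p_1,p_2)\in[0,\bar\alpha]^2$, let
\begin{align}
\rho_i(p_i)&=\max\{d_i-p_i,\ d_i-\sigma_i-(p_i-m_i)^+,\ 0\},\qquad \rho(p)=\rho_1(p_1)+\rho_2(p_2),\\
\eta_j(p)&=\max\{\alpha_{j1}-p_1,\ \alpha_{j2}-p_2,\ 0\},\\
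z_{ji}&=d_i-\sigma_i\ \text{ if }\alpha_{ji}=m_i,\qquad z_{ji}=0\ \text{ otherwise},\\
\theta_{ji}(p_i)&=\max_{p_\bi\in[0,\bar\alpha]}\{\rho_\bi(p_\bi)-\eta_j(p)\}-z_{j\bi}.
\end{align}
\end{definition}
Here $\rho_i(p_i)$ is the part of $W_i$ that remains unknown when the top $p_i$ levels of Source $i$ are revealed, and $\eta_j(p)$ is the strength of what is then left at Relay $j$. The quantity $z_{ji}$ is the part of $W_i$ that Relay $j$ does not hear. Finally, $-\theta_{ji}(p_i)$ bounds what Relay $j$ can learn about the unrevealed part of $W_i$.

\subsubsection{The Second Hop}
Consider nine bit pipes. The pipe of rate $r_j$ goes from Relay $j$ to both destinations, and the pipe of rate $v_{ij}$ goes from Relay $j$ to Destination $i$ only. The pipes of rates $r_0,v_{10},v_{20}$ have the same destinations as $r_j,v_{1j},v_{2j}$, but their content must be known to \emph{both} relays. Put
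\begin{equation}
\ell_i=\sum_{j=0}^2(r_j+v_{ij}),\qquad \ell=\sum_{j=0}^2(r_j+v_{1j}+v_{2j}).
\end{equation}
For $j\in\{0,1,2\}$, let $R_{ij}(0)=r_j+v_{ij}$, $R_{ij}(1)=v_{ij}$ and $R_{ij}(2)=0$.

Let $\bar\beta=\max_{i,j}\beta_{ij}$. Given \emph{floors} $(s_1,s_2)\in[0,\bar\beta]^2$, Destination $i$ sees the top $q_{ij}=(\beta_{ij}-s_i)^+$ levels of Relay $j$, and both destinations see the top $u_j=\min(q_{1j},q_{2j})$ levels. Let $\tau_{ij}(0)=q_{ij}$, $\tau_{ij}(1)=q_{ij}-u_j$ and $\tau_{ij}(2)=0$.

\begin{definition}\label{def:second}
$\R(\beta)$ is the set of non-negative pipe rates for which some probability distribution on the floors satisfies
\begin{equation}\label{eq:pipes}
R_{i1}(a)+R_{i2}(b)+R_{i0}(\max(a,b))\le\E\max\{\tau_{i1}(a),\tau_{i2}(b)\}
\end{equation}
for $i\in\{1,2\}$ and all $a,b\in\{0,1,2\}$.
\end{definition}
The maxima in \eqref{eq:pipes} are continuous and piecewise affine in $(s_1,s_2)$, with a bounded number of pieces. So the distribution can be supported on the vertices of these pieces, and $\R(\beta)$ is a polytope.

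\subsubsection{The Region}
\begin{theorem}\label{thm:main}
For all channel strengths, $\mathcal{D}^{f.p.}=\mathcal{D}^{mix}$. This region consists of the pairs $(d_1,d_2)\in\mathbb{R}_+^2$ for which there exist $\sigma_i\in[0,\min(m_i,d_i)]$ and pipe rates in $\R(\beta)$ such that, for all $p\in[0,\bar\alpha]^2$ and all $i,j\in\{1,2\}$,
\begin{align}
\eta_1(p)+\eta_2(p)&\ge\rho(p),\tag{C1}\label{C1}\\
r_\bj+v_{i\bj}&\ge\rho_i(p_i)+\theta_{ji}(p_i),\tag{C2}\label{C2}\\
r_\bj+v_{1\bj}+v_{2\bj}&\ge\rho(p)-\eta_j(p),\tag{C3}\label{C3}\\
\ell_i&\ge d_i+\rho_i(p_i)+\sum_{j=1}^2\Big[\theta_{ji}(p_i)+(z_{j\bi}-v_{\bi\bj})^+\Big],\tag{C4}\label{C4}\\
\ell&\ge d_1+d_2+\rho(p)+\sum_{j=1}^2\max\Big\{-\eta_j(p),\ \theta_{j1}(p_1)+\theta_{j2}(p_2)-r_\bj\Big\}.\tag{C5}\label{C5}
\end{align}
\end{theorem}
Condition \eqref{C1} says that the two relays together determine both messages. Conditions \eqref{C2} and \eqref{C3} say that each relay supplies what the other lacks. Conditions \eqref{C4} and \eqref{C5} measure the additional load that arises because the relays encode separately.

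\begin{corollary}
The GDoF region is the projection of a polytope whose numbers of variables and inequalities are bounded by absolute constants. It does not depend on the law of the channel coefficients.
\end{corollary}
\begin{proof}
Every maximum in \eqref{C1}--\eqref{C5} that involves the variables $d,\sigma,r,v$ enters the right side with a positive sign. Choose one branch of each. The result is a linear inequality in these variables, in which the depths $p$, including those maximized over inside $\theta$, affect only the constant term. There are finitely many choices of branches, and for each only the largest constant matters.
\end{proof}

We will use two consequences of \eqref{C1}. Taking $p_i=m_i$ and $p_\bi=\bar\alpha$ gives $d_i-\sigma_i\le\max_j\alpha_{ji}-m_i$. Since $\rho_i$ is non-increasing and $1$-Lipschitz, it follows that
\begin{equation}\label{eq:basic}
z_{ji}=\rho_i(\alpha_{ji})\qquad\text{and}\qquad\theta_{ji}(p_i)\le0 .
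\end{equation}

\subsection{Comparisons}
\begin{itemize}
\item \textbf{The symmetric network.} Let the direct links have strength $1$ and the cross links strength $\alpha\le1/2$. The sum-GDoF value $2-4\alpha/3$ of \cite{WJ} is attained in Theorem \ref{thm:main} by zero floors and
\[
\sigma_i=\alpha,\quad r_0=2\alpha/3,\quad r_1=r_2=v_{10}=v_{20}=\alpha/3,\quad v_{11}=v_{22}=1-5\alpha/3,\quad v_{12}=v_{21}=0 .
\]

\item \textbf{An asymmetric network.} Let all $\alpha_{ji}=1$, $\beta_{11}=\beta_{12}=1$ and $\beta_{21}=\beta_{22}=2$. Then $\sigma_i=d_i\le1$ and $\theta_{ji}(p_i)=\max(d_\bi,p_i)-1$. Condition \eqref{C4} at $p_1=0$ gives $2(d_1+d_2-1)\le\ell_1\le1$. Conversely, every pair satisfying these bounds meets the conditions of the theorem with zero floors, $r_1=r_2=1/2$, $v_{20}=1$ and all other pipe rates zero. Hence
\[
\mathcal{D}^{f.p.}=\{(d_1,d_2)\in\mathbb{R}_+^2:\ d_1\le1,\ d_2\le1,\ d_1+d_2\le3/2\}.
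\]
Decode-and-forward is limited to a sum of $1$ by the first hop \cite{AIS}. The corner $(1,1/2)$ illustrates what the relays do in general. Destination 1 has no room for interference there, and neither relay can decode a message. However, a relay can reduce its observation modulo the faded QAM lattice of Source 2. This leaves a function of $W_1$ alone that carries $1/2$ GDoF. The two relays obtain complementary functions because their channels differ.
\end{itemize}

\textit{Remark:} The scheme below uses the knowledge of the whole first-hop matrix at each relay. The model of \cite{WJ} grants this knowledge, although the symmetric schemes in that paper do not need it.

\section{Converse Proof}\label{sec:conv}
We show that $\mathcal{D}^{mix}$ is contained in the region of Theorem \ref{thm:main}.

\subsection{Definitions}
Fix a reliable code. All entropies are conditioned on the channel coefficients and are measured in units of $N\log P$. Relations hold up to terms that vanish as first $N\to\infty$ and then $P\to\infty$. We write $W=(W_1,W_2)$ and $d_i=H(W_i)$, and $Y_j$ denotes the block received by Relay $j$. The block $\bar Y_i$ is the noise-free signal at Destination $i$, rounded to Gaussian integers.

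\begin{definition}[Top levels]
For $p>0$, $\langle x\rangle_p$ is the dyadic square of side $2^{-\lceil p\log\sqrt P\rceil}$ that contains $x\in\mathbb{C}$. For $p=0$ it is the whole plane.
\end{definition}
If $p\le p'$, then $\langle x\rangle_p$ is a function of $\langle x\rangle_{p'}$. We use two standard consequences of maximum entropy bounds.
\begin{itemize}
\item[(E1)] Suppose some side information determines numbers $h(n)\ge0$ and estimates of a signal, with errors $e(n)$ such that $\sum_n\E[|e(n)|^2P^{-h(n)}]=O(N)$. Given this side information, the rounded signal has entropy at most $\frac1N\sum_n\E h(n)$. The same bound holds for the information carried by the signal in unit noise.
\item[(E2)] A signal in unit noise and its rounded noise-free version carry the same information about the messages.
\end{itemize}

\subsection{Lemmas}\label{sec:lemmas}
The first lemma is the only place where the converse uses finite precision CSIT. It is proved in Appendix A. Let $\mathcal{S}\subset[0,\bar\beta]$ be a grid of $O(\log P)$ points, with spacing at most $1/\log P$, that contains both endpoints.

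\begin{lemma}[Effective noise floor]\label{lem:floor}
For each $i$ there is a random sequence $S_i\in\mathcal{S}^N$, determined by $W_i$, the relay inputs and $\G_{[1]}$, with the following property. Let $V_{ij}=\big(\langle X_{j[2]}(n)\rangle_{(\beta_{ij}-S_i(n))^+}\big)_{n\le N}$, $V_i=(V_{i1},V_{i2})$ and $\bar S_i=\frac1N\sum_n\E S_i(n)$. Then
\begin{equation}
H(\bar Y_i\mid W_i)\ge\bar S_i+H(V_i\mid W_i,S_i).
\end{equation}
\end{lemma}

The pair $(S_1,S_2)$ has only $O(N\log\log P)$ bits of entropy. Conditioning on it therefore changes the entropy of any discrete variable negligibly, and we condition on it from now on. Let $U_j$ be the top $u_j$ levels of Relay $j$, where $u_j$ is computed in each channel use from the floors $(S_1(n),S_2(n))$, and let $U=(U_1,U_2)$. Then $U_j$ is a function of $V_{ij}$, which is a function of $Y_j$.

Suppose $D=(D_1,D_2)$, where $D_j$ is a function of $Y_j$. For any $T$, the chain rule gives
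\begin{equation}\label{eq:split}
H(D\mid T)=H(D_1\mid T)+H(D_2\mid D_1,T)\ge H(D\mid Y_2,T)+H(D\mid Y_1,T).
\end{equation}
Define pipe rates by
\begin{equation}\label{eq:rates}
\begin{aligned}
r_\bj&=H(U\mid Y_j),& r_0&=H(U)-r_1-r_2,\\
v_{i\bj}&=H(V_i\mid U,Y_j),& v_{i0}&=H(V_i\mid U)-v_{i1}-v_{i2}.
\end{aligned}
\end{equation}
They are non-negative by \eqref{eq:split}. Note that $\ell_i=H(V_i)$ and $\ell=H(U)+H(V_1\mid U)+H(V_2\mid U)$.

\begin{lemma}[Second hop]\label{lem:hop2}
We have $H(W_i\mid V_i)=0$, and the rates \eqref{eq:rates} lie in $\R(\beta)$.
\end{lemma}
\begin{proof}
Give the floors the law of $(S_1(n),S_2(n))$ with $n$ uniform. By Fano's inequality, (E2) and Lemma \ref{lem:floor},
\[
H(\bar Y_i)\ge d_i+H(\bar Y_i\mid W_i)\ge\bar S_i+H(V_i,W_i).
\]
Let $B_{ab}$ consist of nothing, $U_1$ or $V_{i1}$ for $a=0,1,2$, together with nothing, $U_2$ or $V_{i2}$ for $b=0,1,2$. Given $B_{ab}$, the unknown part of the signal at Destination $i$ has level at most $S_i(n)+\max\{\tau_{i1}(a),\tau_{i2}(b)\}$ in channel use $n$. By (E1),
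\[
H(\bar Y_i)\le H(B_{ab})+\bar S_i+\E\max\{\tau_{i1}(a),\tau_{i2}(b)\}.
\]
Since $B_{ab}$ is a function of $V_i$, the two bounds give
\[
H(W_i\mid V_i)+H(V_i\mid B_{ab})\le\E\max\{\tau_{i1}(a),\tau_{i2}(b)\}.
\]
The case $a=b=2$ proves the first claim. It remains to check that $H(V_i\mid B_{ab})$ is at least the left side of \eqref{eq:pipes}. If $a=b=0$, the two are equal. If $\max(a,b)=2$, apply \eqref{eq:split} to $V_i$. If $\max(a,b)=1$, write $H(V_i\mid B_{ab})=H(V_i\mid U)+H(U\mid B_{ab})$ and apply \eqref{eq:split} to $U$.
\end{proof}

For the first hop, let $T_i(p_i)=(\langle X_{i[1]}(n)\rangle_{p_i})_{n\le N}$, which is a function of $W_i$. Set $\sigma_i=H(T_i(m_i))$, so that $\sigma_i\le\min(m_i,d_i)$. For a fixed $p$ we write $T_i=T_i(p_i)$ and $T=(T_1,T_2)$.

\begin{lemma}[First hop]\label{lem:hop1}
Condition \eqref{C1} holds, and
\begin{enumerate}
\item[(a)] $H(W_i\mid T_i)\ge\rho_i(p_i)$;
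\item[(b)] $H(W\mid Y_j,T)\ge H(W\mid T)-\eta_j(p)$;
\item[(c)] $H(W_i\mid Y_j,W_\bi)=z_{ji}$;
\item[(d)] $H(W_i\mid Y_j,T_i)\ge H(W_i\mid T_i)+\theta_{ji}(p_i)$;
\item[(e)] if $\eta_j(p)>0$, then $H(T\mid Y_j,T_i)=0$ for at least one $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (E1), $H(T_i)\le\min\{p_i,\ \sigma_i+(p_i-m_i)^+,\ d_i\}$, which is (a). Also by (E1), $I(W;Y_j\mid T)\le\eta_j(p)$, which is (b), and $I(W;Y_1,Y_2\mid T)\le\eta_1(p)+\eta_2(p)$. The pair $(Y_1,Y_2)$ determines $W$, so \eqref{C1} follows from (a).

Given $W_\bi$, the block $Y_j$ carries the same information as $T_i(\alpha_{ji})$. Hence the left side of (c) is $d_i-H(T_i(\alpha_{ji}))$. This equals $d_i-\sigma_i$ if $\alpha_{ji}=m_i$. Otherwise $T_i(\alpha_{ji})$ contains all that either relay hears of Source $i$, so it determines $W_i$. This proves (c).

For any $p_\bi$, parts (c), (b) and (a) give
\[
H(W_i\mid Y_j,T_i)=H(W\mid Y_j,T_i)-z_{j\bi}\ge H(W\mid Y_j,T)-z_{j\bi}\ge H(W_i\mid T_i)+\rho_\bi(p_\bi)-\eta_j(p)-z_{j\bi},
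\]
which is (d).

For (e), choose $i$ such that $\eta_j(p)=\alpha_{j\bi}-p_\bi$. Subtract from $Y_j$ the estimate of Source $i$ given by $T_i$. The remaining interference and the noise have level at most $\alpha_{j\bi}-p_\bi$. So $T_\bi$ is determined, by (E1).
\end{proof}

\subsection{Converse Proof for Theorem \ref{thm:main}}
Recall that $V_i$ determines $W_i$, and hence $T_i$. Condition \eqref{C1} has been proved. Conditions \eqref{C2} and \eqref{C3} follow from Lemma \ref{lem:hop1}(a), (b), (d) and
\begin{align*}
r_\bj+v_{i\bj}&=H(V_i\mid Y_j)\ge H(W_i\mid Y_j,T_i),\\
r_\bj+v_{1\bj}+v_{2\bj}&\ge H(V_1,V_2\mid Y_j)\ge H(W\mid Y_j,T).
\end{align*}

\textit{Condition \eqref{C4}.} By \eqref{eq:split},
\[
\ell_i=H(T_i)+H(V_i\mid T_i)\ge H(T_i)+\sum_j\Big[H(W_i\mid Y_j,T_i)+H(V_i\mid Y_j,W_i)\Big].
\]
By Lemma \ref{lem:hop1}(c),
\[
z_{j\bi}=H(W_\bi\mid Y_j,W_i)\le H(U\mid Y_j,W_i)+H(V_\bi\mid U,Y_j)\le H(V_i\mid Y_j,W_i)+v_{\bi\bj}.
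\]
Thus $H(V_i\mid Y_j,W_i)\ge(z_{j\bi}-v_{\bi\bj})^+$. Now apply Lemma \ref{lem:hop1}(d), and note that $H(T_i)+2H(W_i\mid T_i)\ge d_i+\rho_i(p_i)$.

\textit{Condition \eqref{C5}.} We have
\begin{align}
\ell&=H(U)+\sum_i\big[H(T_i\mid U)+H(V_i\mid U,T_i)\big]\notag\\
&\ge H(T)+H(U\mid T)+\sum_iH(V_i\mid U,T_i)\ \ge\ H(T)+\Xi_1+\Xi_2,\label{eq:xi}
\end{align}
where the last step applies \eqref{eq:split} three times and
\[
\Xi_j=H(U\mid Y_j,T)+\sum_iH(W_i\mid Y_j,U,T_i).
\]
We bound $\Xi_j$ in two ways. First, $\Xi_j\ge H(W\mid Y_j,T)\ge H(W\mid T)-\eta_j(p)$.

Second, suppose that $\eta_j(p)>0$. For the index $i$ of Lemma \ref{lem:hop1}(e), $H(U\mid Y_j,T)=H(U\mid Y_j,T_i)$. For the other index, $r_\bj=H(U\mid Y_j)\ge H(U\mid Y_j,T_\bi)$. Therefore
\[
\Xi_j+r_\bj\ge\sum_iH(W_i\mid Y_j,T_i)\ge H(W\mid T)+\theta_{j1}(p_1)+\theta_{j2}(p_2).
\]
If $\eta_j(p)=0$, this inequality follows from the first bound and \eqref{eq:basic}. Insert the larger of the two bounds in \eqref{eq:xi}, and use $H(T)+2H(W\mid T)\ge d_1+d_2+\rho(p)$. This gives \eqref{C5}.

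All the normalized quantities are bounded and $\R(\beta)$ is closed. Passing to a convergent subsequence completes the converse. \qed

\section{Achievability}\label{sec:ach}
Fix $d$, $\sigma$ and pipe rates that satisfy Theorem \ref{thm:main}. We construct a short inner scheme that is reliable when $P$ is large, and then add an outer code. The nodes share random hash functions and codebooks. All inputs will have magnitude at most $1$, so this randomness can be fixed at the end.

\subsection{The First Hop}
Consider one channel use. Source $i$ selects a pair of Gaussian integers $x_i=(x_i',x_i'')$ from the box $\Gamma_i$ in which the real and imaginary parts of $x_i'$ have magnitude at most $\sqrt{P^{\sigma_i}}$, and those of $x_i''$ at most $\sqrt{P^{d_i-\sigma_i}}$. It sends
\[
X_i(x_i)=\tfrac13\Big(\sqrt{P^{-\sigma_i}}\,x_i'+\sqrt{P^{-m_i-d_i+\sigma_i}}\,x_i''\Big).
\]
We regard $\Gamma_1$ and $\Gamma_2$ as subsets of $\Gamma=\Gamma_1\times\Gamma_2\subset\mathbb{Z}^8$, and write $\pi_i$ for the projections. The noise-free signal at Relay $j$ is an additive function $L_j(x)$ of $x=(x_1,x_2)$. The relay picks any $\hat x_j\in\Gamma$ for which $L_j(\hat x_j)$ is within $\log P$ of its observation. With probability tending to $1$,
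\begin{equation}\label{eq:kernel}
\hat x_j-x\in K_j:=\{y\in2\Gamma:\ |L_j(y)|\le2\log P\}.
\end{equation}

Let $\tilde K_j$ be the set of lattice points in the convex body that defines $K_j$, dilated by the factor $\log P$. The symbol $\lesssim$ will denote an inequality up to a fixed power of $\log P$.

\begin{lemma}\label{lem:count}
With probability tending to $1$, uniformly over the coefficients of all other channel uses, the following hold for all $i,j$:
\begin{align*}
|\tilde K_1\cap\tilde K_2|&\lesssim1,&
|\pi_i\tilde K_1\cap\pi_i\tilde K_2|&\lesssim\max_{p_i}P^{\rho_i(p_i)+\theta_{1i}(p_i)+\theta_{2i}(p_i)},\\
|\tilde K_j|&\lesssim\max_pP^{\rho(p)-\eta_j(p)},&
|\tilde K_\bj\cap(\pi_1\tilde K_j\times\pi_2\tilde K_j)|&\lesssim\max_pP^{\rho(p)+\theta_{j1}(p_1)+\theta_{j2}(p_2)-\eta_\bj(p)}.
\end{align*}
\end{lemma}
\begin{proof}
The \emph{depth} of $y_i$ is the point of $[0,\bar\alpha]$ nearest to $-\log|X_i(y_i)|^2/\log P$. Group the depths into $O(\log P)$ intervals of length at most $1/\log P$. Count first $y_i'$ and then $y_i''$. In the dilated box, the number of points $y_i$ of depth at least $p_i$ is
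\begin{equation}\label{eq:count}
\lesssim P^{(\sigma_i-p_i)^++(d_i-\sigma_i-(p_i-m_i)^+)^+}=P^{\rho_i(p_i)}.
\end{equation}
By the density bound, a fixed $y$ with depths $p$ lies in $\tilde K_j$ with probability $\lesssim P^{-\eta_j(p)}$. This remains true given the coefficients of the other relay. Markov's inequality and \eqref{C1} give the two bounds on the left.

Next fix $y_i$ of depth $p_i$. If some $y_\bi$ completes it to a point of $\tilde K_j$, then at least $P^{z_{j\bi}}$ points complete it to a point of the twice larger body. Indeed, when $z_{j\bi}>0$, adding any symbol of the lower layer of Source $\bi$ changes $L_j$ by only $O(1)$. Dividing the expected number of completions by $P^{z_{j\bi}}$ gives
\[
\Pr(y_i\in\pi_i\tilde K_j)\lesssim P^{\theta_{ji}(p_i)},
\]
again also given the coefficients of the other relay. This yields the upper right bound.

It also shows that, with probability tending to $1$, the set $\pi_i\tilde K_j$ has $\lesssim P^{\rho_i(p_i)+\theta_{ji}(p_i)}$ points in each depth interval, for both $i$. Condition on coefficients of Relay $j$ for which this holds, and apply Markov's inequality over the coefficients of Relay $\bj$. This yields the lower right bound.
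\end{proof}
We call a first-hop channel \emph{typical} if the bounds of Lemma \ref{lem:count} hold.

\subsection{The Relay Mappings}
\begin{lemma}\label{lem:relay}
Let $\epsilon>0$ and let $P$ be large enough. For every typical first-hop channel there are randomized relay mappings into the nine pipes, using at most $\log P$ bits per unit of pipe rate, with the following property. For every $x\in\Gamma$, with probability at least $1-\epsilon$, the relays agree on the contents of the pipes $r_0,v_{10},v_{20}$, and each Destination $i$ computes from its six pipes a list of at most $P^\epsilon$ points that contains $x_i$.
\end{lemma}

If the lemma were false, it would fail along a sequence of typical channels with $P\to\infty$. So it suffices to construct the mappings along any such sequence. We take limits along a fixed nonprincipal ultrafilter, so that every bounded sequence converges.

An \emph{approximate group} is a sequence of symmetric sets $K\subset\mathbb{Z}^8$, containing $0$ and of size $P^{O(1)}$, such that $2K$ is covered by $O(1)$ translates of $K$. Put $\dim K=\lim\log|K|/\log P$. Write $K\le K'$ if $K$ is covered by $P^{o(1)}$ translates of $K'$, and identify $K$ with $K'$ if each is below the other. A node \emph{knows $x$ modulo $F$} if it holds a set that contains $x$ and is covered by $P^{o(1)}$ translates of $F$. The next lemma, proved in Appendix B, lets us treat approximate groups like subspaces.

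\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item[(a)] Approximate groups form a modular lattice with $K\vee K'=K+K'$ and $K\wedge K'=2K\cap2K'$. The dimension is strictly increasing, and $\dim(K\vee K')+\dim(K\wedge K')=\dim K+\dim K'$. A node that knows $x$ modulo $K$ and modulo $K'$ knows it modulo $K\wedge K'$.
\item[(b)] Given $X$, a number $e\in[0,\dim X]$ and a finite family of approximate groups, there is $E\le X$ with $\dim E=e$ such that $\dim(E\vee F)=\min\{e+\dim F,\ \dim(X\vee F)\}$ for every $F$ in the family.
\item[(c)] For every $F'$ there is a random \emph{label} of $x$, which every Relay $j$ with $K_j\le F'$ can compute. A node that knows $x$ modulo $F\ge F'$, and receives a random hash of the label at rate $\dim F-\dim F'$, knows $x$ modulo $F'$. Both statements hold with probability arbitrarily close to $1$. The same holds for arbitrary $F$, with $F\wedge F'$ in place of $F'$ in the rate and in the conclusion.
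\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:relay}]
The sets $\Gamma_i$ and $K_j$ consist of the lattice points of symmetric convex bodies in $\mathbb{R}^8$, so they are approximate groups. So are the projections $\Pi_{ji}=\pi_iK_j$. We have $\dim\Gamma_i=d_i$, $\Gamma_1\wedge\Gamma_2=0$ and $\Gamma_1\vee\Gamma_2=\Gamma$. Put $\codim F=d_1+d_2-\dim F$.

\textit{Step 1: Dimensions.} Typicality gives $K_1\wedge K_2=0$. Also $\dim(K_j\wedge\Gamma_i)=z_{ji}$. The upper bound follows from \eqref{eq:count} and \eqref{eq:basic}, and the lower bound from the lower layer of Source $i$. Let $K=K_1\vee K_2$ and
\begin{gather*}
c=\codim K,\qquad\kappa_j=\dim K_j,\qquad\mu_j=\kappa_j-z_{j1}-z_{j2},\qquad n_{ji}=\dim\Pi_{ji}=\mu_j+z_{ji},\\
\lambda_i=\dim(\Pi_{1i}\wedge\Pi_{2i}),\qquad\psi_j=\dim\big(K_\bj\wedge(\Pi_{j1}\vee\Pi_{j2})\big).
\end{gather*}
The formula for $n_{ji}$ holds because $\Pi_{ji}\vee\Gamma_\bi=K_j\vee\Gamma_\bi$. By typicality, conditions \eqref{C2}--\eqref{C5} imply
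\begin{gather}
r_\bj+v_{i\bj}\ge n_{ji},\qquad r_\bj+v_{1\bj}+v_{2\bj}\ge\kappa_j,\qquad\ell_i\ge d_i+\lambda_i+\sum_j(z_{j\bi}-v_{\bi\bj})^+,\label{eq:A}\\
\ell-d_1-d_2\ge\max\{0,\ \psi_1-r_2,\ \psi_2-r_1,\ \lambda_1+\lambda_2-r_1-r_2\}.\label{eq:B}
\end{gather}
Since $K_j\vee\Pi_{j2}=\Pi_{j1}\vee\Pi_{j2}$, the dimension formula gives
\begin{align*}
c_i&:=\codim(K\vee\Gamma_\bi)=d_i-n_{1i}-n_{2i}+\lambda_i,\\
\phi_j&:=\codim(K\vee\Pi_{j2})=c-\mu_j+\psi_j,\\
c_1+c_2&=\codim(K\vee\Pi_{12}\vee\Pi_{22})=c-\mu_1-\mu_2+\lambda_1+\lambda_2.
\end{align*}
Hence $c_1+c_2\le\phi_j\le c$, that is, $\lambda_1+\lambda_2\le\psi_j+\mu_\bj$ and $\psi_j\le\mu_j$. Put
\[
k_j=\min(\mu_j,r_\bj),\qquad t_j=\mu_j-k_j.
\]
The two inequalities just derived show that \eqref{eq:B} remains true with each $r_\bj$ replaced by $k_j$.

\textit{Step 2: Allocating the pipes.} Relay $\bj$ will send a message of rate $k_j$ to both destinations, and one of rate $n_{ji}-k_j$ to Destination $i$. The part of the latter that does not fit in the pipe $v_{i\bj}$ has rate
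\[
y_{ji}:=(n_{ji}-k_j-v_{i\bj})^+=(z_{ji}-v_{i\bj})^+ .
\]
The equality is immediate if $k_j=\mu_j$. If $k_j=r_\bj$, both expressions vanish by \eqref{eq:A}. The first two inequalities in \eqref{eq:A} also give $k_j+y_{j1}+y_{j2}\le r_\bj$. So these parts fit in the pipe $r_\bj$.

The unused capacity, including all of $r_0,v_{10},v_{20}$, is reserved for content known to both relays. Let $o_i$ be the unused capacity of the pipes that go only to Destination $i$, and $o$ that of the pipes that go to both. Then
\begin{align*}
o_i+o&=\ell_i-n_{1i}-n_{2i}-y_{1\bi}-y_{2\bi}\ \ge\ c_i,\\
w:=o_1+o_2+o&=(\ell-d_1-d_2)+c-t_1-t_2\ \ge\ c_1+c_2,
\end{align*}
by \eqref{eq:A} and the strengthened form of \eqref{eq:B}. We can therefore divide $o$ so that Destination $i$ gets a total reserved rate $w_i\ge c_i$, with $w_1+w_2=w$. Together with the other cases of the strengthened \eqref{eq:B}, this gives
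\begin{equation}\label{eq:hall}
w_i\ge c_i,\qquad w_1+w_2+t_\bj\ge\phi_j,\qquad w_1+w_2+t_1+t_2\ge c.
\end{equation}

\textit{Step 3: Completing $K$ to $\Gamma$.} We claim that there are $E_j\le\Pi_{j2}$ and $F_i\le\Gamma_i$, of dimensions $e_j\le t_j$ and $f_i\le w_i$, such that
\begin{equation}\label{eq:complete}
K\vee E_1\vee E_2\vee F_1\vee F_2=\Gamma,\qquad e_1+e_2+f_1+f_2=c.
\end{equation}
The argument is the greedy form of Rado's theorem \cite{Rado}. Give the four elements $\Pi_{12},\Pi_{22},\Gamma_1,\Gamma_2$ the budgets $t_1,t_2,w_1,w_2$, and start with $J=K$. Note that $K\vee\Gamma_i\ge\Pi_{j2}$ for all $i,j$. Hence \eqref{eq:hall} implies the following property:
\begin{quote}
For every subfamily of the remaining elements, with join $I$, the number $\codim(J\vee I)$ is at most the total budget of the remaining elements outside the subfamily.
\end{quote}
Take a remaining element $X$, with budget $b$, and let $e=\min\{b,\ \dim(J\vee X)-\dim J\}$. Choose $E\le X$ of dimension $e$ by Lemma \ref{lem:groups}(b), for the family of all $J\vee I$. Replace $J$ by $J\vee E$ and remove $X$. The dimension of $J$ rises by $e$. If $e<b$, then $J\vee E=J\vee X$. If $e=b$, then
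\[
\dim(J\vee E\vee I)=\min\{b+\dim(J\vee I),\ \dim(J\vee X\vee I)\}.
\]
In both cases the property persists. After four steps it says that $J=\Gamma$, which proves the claim. By \eqref{eq:complete}, dimensions add when any of its five elements are joined.

\textit{Step 4: What the destinations may ignore.} Let $E_j'=\Gamma_1\wedge(K_j\vee E_j)$. Since $E_j\le K_j\vee\Gamma_1$, the modular law and the dimension formula give
\[
K_j\vee E_j'=K_j\vee E_j,\qquad\dim E_j'=z_{j1}+e_j .
\]
Define
\[
M_1=(K_1\wedge\Gamma_2)\vee(K_2\wedge\Gamma_2)\vee E_1\vee E_2\vee F_2,\qquad M_2=E_1'\vee E_2'\vee F_1 .
\]
For all $i,j$ we then have
\[
K_j\wedge\Gamma_\bi\le M_i\le\Gamma_\bi,\qquad\dim M_i\le z_{1\bi}+z_{2\bi}+c-f_i,\qquad\codim(M_i\vee K)=f_i .
\]
Joining $K_j$ to any element above $M_i$ raises its dimension by at most $\kappa_j-z_{j\bi}=n_{ji}$. Thus
\begin{equation}\label{eq:raise}
\dim(M_i\vee K_j)\le\dim M_i+n_{ji},\qquad\dim(M_i\vee K)\le\dim(M_i\vee K_\bj)+n_{ji}.
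\end{equation}
On the other hand, $\dim(M_i\vee K)=\kappa_1+\kappa_2+c-f_i\ge\dim M_i+n_{1i}+n_{2i}$. By the dimension formula, the meet of $M_i\vee K_1$ and $M_i\vee K_2$ has dimension at most $\dim M_i$. Hence
\begin{equation}\label{eq:meet}
(M_i\vee K_1)\wedge(M_i\vee K_2)=M_i .
\end{equation}
Finally, $M_1\vee M_2\vee K_\bj$ is the join of $K_\bj$, $E_\bj$, $K_j\wedge\Gamma_2$, $E_j$, $E_j'$, $F_1$ and $F_2$. Its dimension is therefore at most
\[
\kappa_\bj+z_{j1}+z_{j2}+c+e_j=d_1+d_2-\mu_j+e_j\le d_1+d_2-k_j .
\]
By Lemma \ref{lem:groups}(b) with $X=\Gamma$, there is an element $A_j$ with $M_1\vee M_2\vee K_\bj\le A_j\le\Gamma$ and $\codim A_j=k_j$.

\textit{Step 5: The messages.} Destination $i$ initially knows $x$ modulo $\Gamma$. We apply Lemma \ref{lem:groups}(c) to the following hashed labels.
\begin{enumerate}
\item Both relays compute the label of $M_i\vee K$. It is sent to Destination $i$ at rate $f_i\le w_i$, using the reserved capacity.
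\item Relay $\bj$ sends the label of $A_j$ to both destinations, at rate $k_j$. Destination $i$ now knows $x$ modulo $(M_i\vee K)\wedge A_j$. This element has dimension $\dim(M_i\vee K)-k_j$, because $K\vee A_j=\Gamma$.
\item The element $M_i\vee K_\bj$ lies below that meet. Relay $\bj$ sends its label to Destination $i$. By \eqref{eq:raise}, the rate $n_{ji}-k_j$ suffices.
\end{enumerate}
These rates fit in the pipes by Step 2. Destination $i$ ends up knowing $x$ modulo $M_i\vee K_1$ and modulo $M_i\vee K_2$. By \eqref{eq:meet}, it knows $x$ modulo $M_i\le\Gamma_\bi$. This leaves $P^{o(1)}$ candidates for $x_i$.
\end{proof}

\subsection{The Second Hop}
\begin{lemma}\label{lem:deliver}
Take pipe rates in $\R(\beta)$ and $\epsilon>0$, and replace each rate $R$ by $(R-\epsilon)^+$. There is a block length $N_0$, independent of $P$, over which the nine pipes can be implemented with error probability tending to $0$ as $P\to\infty$, uniformly in $\G_{[2]}$.
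\end{lemma}
\begin{proof}
Choose floors for $N_0$ channel uses so that their empirical distribution gives the right sides of \eqref{eq:pipes} to within $\epsilon/2$. In each channel use, Relay $j$ sends $\frac12(C_j+\sqrt{P^{-u_j}}\,C_j')$. The symbol $C_j$ is indexed by the contents of the pipes $r_0,r_j$. If $q_{ij}>q_{\bi j}$ for some $i$, then $C_j'$ is indexed by the contents of $r_0,r_j,v_{i0},v_{ij}$. Otherwise $C_j'=0$. All codebook symbols are independent and uniform on the unit disc.

A layer meant only for Destination $\bi$ reaches Destination $i$ at level at most $s_i$. Destination $i$ looks for contents of its six pipes that explain each received symbol to within $\sqrt{P^{s_i}}\log P$. The true contents pass with probability tending to $1$.

Consider a wrong candidate. Let $a=0$ if it differs in $r_0$ or $r_1$. Otherwise let $a=1$ if it differs in $v_{i0}$ or $v_{i1}$, and $a=2$ if not. Define $b$ in the same way for Relay 2. In a channel use with $\tau:=\max\{\tau_{i1}(a),\tau_{i2}(b)\}>0$, the candidate involves an independent codebook symbol at level $s_i+\tau$. It therefore passes that channel use with probability $\lesssim P^{-\tau}$.

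The number of candidates of type $(a,b)$ is at most $P^{N_0\Sigma}$, where $\Sigma$ is the left side of \eqref{eq:pipes} at the reduced rates. If this type contains a wrong candidate, then $\Sigma$ is at least $\epsilon$ below its original value. The union bound completes the proof.
\end{proof}

\subsection{Proof of Achievability for Theorem \ref{thm:main}}
Fix a small $\epsilon>0$ and take $N_0$ from Lemma \ref{lem:deliver}. An inner block consists of $N_0$ uses of each hop. Apply Lemma \ref{lem:relay}, with $\epsilon/N_0$ in place of $\epsilon$, to each use of the first hop. Discard up to $\epsilon\log P$ bits from each pipe in each use, and deliver the rest by Lemma \ref{lem:deliver}. Each destination tries all values of the discarded bits in its six pipes.

For large $P$, Destination $i$ thus obtains a list of at most $P^{7\epsilon N_0}$ candidates for the $N_0$ symbols of Source $i$. By Lemma \ref{lem:count}, both lists contain the true symbols with probability at least $1-2\epsilon$, conditionally on all earlier blocks.

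Now let each source use a random outer code of $B$ inner blocks, with symbols drawn uniformly from $\Gamma_i$. As $B\to\infty$, with probability tending to $1$ the sent codeword lies in the list in at least $(1-3\epsilon)B$ blocks. Any other codeword does so with probability at most
\[
2^B\big(P^{7\epsilon}/|\Gamma_i|\big)^{(1-3\epsilon)BN_0}.
\]
Since $|\Gamma_i|\ge P^{d_i}$, the GDoF values $(1-3\epsilon)(d_i-7\epsilon)^+$ are achievable simultaneously. Letting $\epsilon\to0$ shows that $(d_1,d_2)\in\mathcal{D}^{f.p.}$. Since $\mathcal{D}^{f.p.}\subset\mathcal{D}^{mix}$, the theorem follows. \qed

\section{Conclusion}\label{sec:conc}
The GDoF region of the $2\times2\times2$ interference channel under finite precision CSIT is now known for all link strengths. One feature of the symmetric solution in \cite{WJ} holds in general: knowledge of the first hop at the sources does not increase the GDoF. The optimal relaying found here goes beyond decoding and amplifying, and relies on the additive structure of the source constellations. We have not proved that such structure is unavoidable. Networks of three or more hops with arbitrary strengths also remain open. The inputs to a middle hop are dependent, so the common--private split of Lemma \ref{lem:hop1} no longer describes them.

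\section*{Appendix A: Proof of Lemma \ref{lem:floor}}
Entropies in this appendix are in bits. Fix the values of $W_i$ and $\G_{[1]}$. Let $X$ denote the relay inputs under the resulting law, and $X'$ an independent copy. Both are independent of $G=\G_{[2]}$. For $s\in\mathcal{S}^N$, put $|s|=\sum_ns(n)$ and
\[
V_s(X)=\big(\langle X_j(n)\rangle_{(\beta_{ij}-s(n))^+}\big)_{j,n},
\]
and let $\nu_s$ be the law of $V_s(X)$. By Jensen's inequality over $G$,
\begin{equation}\label{eq:jensen}
H(\bar Y_i\mid G)\ge\E\big[-\log\Pr\big(\bar Y_i(X')=\bar Y_i(X)\,\big|\,X\big)\big].
\end{equation}

Given $X$ and $X'$, let $s(n)$ be the least level in $\mathcal{S}$ such that
\[
\max_j\sqrt{P^{\beta_{ij}}}\,|X_j(n)-X_j'(n)|\le\sqrt{P^{s(n)}},
\]
or $\bar\beta$ if there is no such level. If $s(n)>0$, this maximum exceeds $\sqrt{P^{s(n)}/2}$. Equality of the two outputs at time $n$ then confines the coefficient of the maximizing relay, given the others, to a disc of area $O(P^{-s(n)})$. By the density bound, the outputs agree at all times with probability at most $C^NP^{-|s|}$. Here and below $C$ denotes a constant.

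Moreover, each square of $V_s(X')$ is within a bounded number of squares of the corresponding square of $V_s(X)$. So $V_s(X')\in\mathcal{N}_s(V_s(X))$, where $\mathcal{N}_s$ is a symmetric neighbor relation with at most $C^N$ neighbors per point. Let $S$ be the sequence $s$ that maximizes $P^{-|s|}\nu_s(V_s(X))$. The probability in \eqref{eq:jensen} is at most
\[
C^N\sum_sP^{-|s|}\nu_s\big(\mathcal{N}_s(V_s(X))\big)\le C^NP^{-|S|}\nu_S(V_S(X))\sum_s\frac{\nu_s(\mathcal{N}_s(V_s(X)))}{\nu_s(V_s(X))}.
\]
By symmetry of $\mathcal{N}_s$, each ratio has mean at most $C^N$. The logarithm of the last sum therefore has mean $O(N\log\log P)$. Gibbs' inequality gives $\E[-\log\nu_S(V_S(X))]\ge H(V_S(X)\mid S)$. Hence
\[
H(\bar Y_i\mid G)\ge\E|S|\log P+H(V_S(X)\mid S)-O(N\log\log P).
\]
Averaging over $W_i$ and $\G_{[1]}$ proves the lemma. \qed

\section*{Appendix B: Proof of Lemma \ref{lem:groups}}
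The arguments are standard in additive combinatorics \cite{TV}. Suppose $2K$ is covered by $M$ translates of $K$. By commutativity, $mK$ is covered by at most $m^M$ translates of $K$. So bounded multiples of $K$ are equivalent to $K$. We also use the following fact:
\begin{equation}\label{eq:dagger}
(a+K)\cap(b+K')\ \text{ lies in a translate of }\ 2K\cap2K'.
\end{equation}

\textit{(a)} The sum $K+K'$ is an approximate group, and it is the least upper bound of $K$ and $K'$. By \eqref{eq:dagger}, a set covered by $M$ translates of $K$ and by $M'$ translates of $K'$ is covered by $MM'$ translates of $2K\cap2K'$. Applied to $4K\cap4K'$, this shows that $2K\cap2K'$ is an approximate group. It also shows that $2K\cap2K'$ is the greatest lower bound, and it proves the statement about knowing $x$. Counting representations of a sum gives
\[
|K|\,|K'|\le|K+K'|\,|2K\cap2K'|\le|3K|\,|3K'|,
\]
which is the dimension formula.

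If $K\le K'$ and their dimensions agree, then $|K+K'|\le P^{o(1)}|K|$. A maximal family of disjoint translates $a+K$ with $a\in K'$ then has $P^{o(1)}$ members, and the corresponding translates of $2K$ cover $K'$. So $K'\le K$, and the dimension is strictly increasing. For $A\le C$, we have $A\vee(B\wedge C)\le(A\vee B)\wedge C$, and the two sides have the same dimension. They are therefore equal, which is the modular law.

\textit{(b)} Let $\xi$ be uniform on $(\mathbb{R}/\mathbb{Z})^8$ and let $\delta=P^{e-\dim X}$. Put
\[
E=\{y\in2X:\ \|\xi\cdot y\|\le\delta\},
\]
where $\|\cdot\|$ is the distance to the nearest integer. The set $2E$ is covered by $O(1)$ pieces, each of which lies in a translate of $X$ and has $\xi\cdot y$ in an arc of length $\delta$. Each piece lies in a translate of $E$, so $E$ is an approximate group. Some arc of length $\delta$ receives at least $\delta|X|/2$ points of $X$, and their differences lie in $E$. Thus $\dim E\ge e$.

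For $y\ne0$, the value $\xi\cdot y$ is uniform. Hence the mean of $|2E\cap2F|$ is at most $1+4\delta|4X\cap2F|$. By Markov's inequality, one choice of $\xi$ gives
\[
\dim(E\wedge F)\le\big(e-\dim X+\dim(X\wedge F)\big)^+
\]
for $F=X$ and for every $F$ in the family. The case $F=X$ gives $\dim E=e$. The dimension formula then gives $\dim(E\vee F)\ge\min\{e+\dim F,\dim(X\vee F)\}$, and the reverse inequality is trivial.

\textit{(c)} Add to $F'$ every $K_j$ with $K_j\le F'$. This gives an equivalent set that contains them. Fix $\epsilon>0$. Since $|mF'|/|F'|$ grows at most polynomially in $m$, there is an $m$, bounded in terms of $\epsilon$, with $|(m+1)F'|\le(1+\epsilon)|mF'|$. Let $\Lambda\subset\mathbb{Z}^8$ be a maximal set whose translates of $F'$ are disjoint. Every point of $\mathbb{Z}^8$ is then within $2F'$ of $\Lambda$.

Following Broder \cite{Broder}, give the points of $\mathbb{Z}^8$ independent uniform weights. Define $q(y)$ by taking the lightest point of $y+mF'$ and moving it, by a fixed rule, to a point of $\Lambda$ within $2F'$. If $y'-y\in F'$, then $y+mF'$ and $y'+mF'$ both lie in $y+(m+1)F'$. The lightest point of that set belongs to both with probability at least $1-2\epsilon$, and then $q(y')=q(y)$. The label of $x$ is $q(x)$. By \eqref{eq:kernel}, Relay $j$ computes it as $q(\hat x_j)$.

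Now suppose a node holds a set $\mathcal{A}\ni x$ that is covered by $P^{o(1)}$ translates of $F$. The label lies in $\Lambda\cap(\mathcal{A}+(m+2)F')$. By disjointness, this set has at most
\[
|\mathcal{A}+(m+3)F'|/|F'|\le P^{\dim F-\dim(F\wedge F')+o(1)}
\]
points. After an independent random hash at rate $\dim F-\dim(F\wedge F')$, only $P^{o(1)}$ of them remain, with probability at least $1-\epsilon$. The node then knows $x$ modulo $F'$, and hence modulo $F\wedge F'$. \qed

\end{document}
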